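\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}

\begin{document}
\title{Erasure/List Exponents for Slepian--Wolf Decoding\\ Beyond Random Binning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best trade-off, over all fixed-rate encoders, between the two exponents of erasure/list Slepian--Wolf decoding. In the list mode, we show that leaving a small part of the source vector out of the binning strictly improves on the exact random binning exponent, and hence on both bounds of Merhav. We then prove a converse that applies to every encoder. For dependent sources of full support, the two results determine the optimum exponent near the Slepian--Wolf limit to second order in the erasure mode and to third order in the list mode. For very weakly correlated binary sources, they determine it in the erasure mode at every rate and threshold. The converse extends to channel coding, where it shows that the slope of Forney's decision feedback exponent at capacity is the best possible for block codes.
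\end{abstract}

\section{Introduction}

Slepian and Wolf \cite{SW} showed that a memoryless source $X$ can be compressed to $H=H(X|Y)$ nats per symbol when only the decoder sees the side information $Y$. The decay of the error probability at higher rates was studied by Gallager \cite{Gal} and by Csisz\'ar and K\"orner \cite{CK}. In channel coding, Forney \cite{For} found the optimum decoder among those that may erase or output a list. It has a threshold $T$, positive in the erasure mode and negative in the list mode. Merhav \cite{Mer} carried this decoder over to Slepian--Wolf coding. He derived two lower bounds on the random binning exponent at rate $R$: a bound $E_1(R,T)$ by Forney's method, and a bound $E_1'(R,T)$ by type class enumeration.

The performance of random channel codes is by now known exactly. Somekh-Baruch and Merhav \cite{SBM} found the ensemble exponents (see also \cite{HWM}). Tridenski and Zamir \cite{TZ} expressed them in Gallager's form and proved that Forney's bound is ensemble tight for $T\ge0$. Hayashi and Tan \cite{HT} treated rates that approach capacity, again with a converse for the ensemble only. Viterbi's lower bounds \cite{Vit} concern orthogonal signals, the converse of Nakibo\u{g}lu and Zheng \cite{NZ} is designed for codes with feedback, and the recent bounds on this trade-off in \cite{Sau,EF} are achievability results. To our knowledge, it has remained open whether other codes can outperform random ones at rates near the limit, where expurgation does not help, and by how much.

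This paper is about the exponent $E^*(R,T)$ of the best encoder. Let $d=R-T-H>0$ and $\nu=|R-H|+|T|$. We prove that, as $\nu\to0$,
\[
E^*(R,T)=\begin{cases}
\dfrac{d^2}{2V}+O(\nu^3), & T>0,\\[2ex]
\dfrac{d^2}{2V}+\dfrac{3V_0-\mu}{6V^3}\,d^3+O(\nu^{7/2}), & T\le0,
\end{cases}
\]
where $V$, $V_0$ and $\mu$ are moments of $-\ln P(X|Y)$, defined below. For $T<0$, random binning falls short of the cubic term, however it is analyzed or decoded. This term is attained by \emph{partial binning}, in which the encoder ignores a short segment of the source vector. In the weakly correlated example of \cite{Mer}, partial binning can raise the exponent by $37\%$. For the same example, we find the optimum exponent throughout the erasure mode. We do not determine $E^*(R,T)$ for general $(R,T)$, and the cubic term in the erasure mode remains open.

The main tool is a lower bound, valid for every encoder, on the total probability of the vectors that share a bin with the source vector. It uses an auxiliary receiver that cannot decode, a device familiar from the converses of Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG} and of Somekh-Baruch \cite{SB}. The new step is to average over the auxiliary observation. Different observations expose different competitors, and Forney's rule counts all of them. Partial binning, in turn, is a product construction, and is related in spirit to the product codebooks that Lapidoth \cite{Lap} used for mismatched decoding.

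Section 2 sets up the notation and the problem. Section 3 analyzes partial binning and finds the limits of ordinary random binning. Section 4 derives the converse and extends it to channel coding. Section 5 compares the exponents, first near the Slepian--Wolf limit (Subsection 5.1) and then for weakly correlated binary sources (Subsection 5.2). The longer calculations are in the appendices.

\section{Notation, Problem Formulation and Background}

\subsection{Notation}

Vectors of length $n$ are in bold face, logarithms are natural, and $[t]_+=\max\{t,0\}$. A single-letter distribution evaluated at vectors stands for its product extension. We write $h(\cdot)$ for the binary entropy, $D(\cdot\|\cdot)$ for the divergence, $\Phi$ for the standard normal distribution function, and $\doteq$ for equality on the exponential scale.

The pairs $(X_i,Y_i)$ are i.i.d.\ according to $P$, on finite alphabets. \emph{We assume throughout that $P(x,y)>0$ for all $(x,y)$ and that $I=I(X;Y)>0$.} Let
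\[
\imath(x|y)=-\ln P(x|y),\qquad \Lambda(s)=\ln\bE\{e^{s\imath(X|Y)}\},\qquad A=\frac1{\min_{x,y}P(x|y)}\ge2 .
\]
The mean, variance and third central moment of $\imath(X|Y)$ are $H$, $V$ and $\mu$. Its mean and variance given $Y=y$ are $H_y$ and $V_y$. Thus $V=V_0+V_1$, where $V_0=\bE\{V_Y\}$ and $V_1=\mathrm{Var}\{H_Y\}$. We have $V_0>0$, since otherwise every $P(\cdot|y)$ would be uniform and $I$ would vanish.

\subsection{Problem Formulation and Background}

An encoder is any map $f$ from $\calX^n$ to a set of $M$ bins. At rate $R$, $M=\lceil e^{nR}\rceil$. The decoder maps $(f(\bX),\bY)$ to a list. Let $P_1$ be the probability that $\bX$ is not on the list, and let $P_2$ be the expected number of wrong vectors on it. For an erasure decoder, whose list has at most one entry, $P_2$ is the probability of undetected error. Define the \emph{competing mass}
\[
S(\bx,\by)=\sum_{\bx'\ne\bx:\ f(\bx')=f(\bx)}P(\bx'|\by).
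\]
Omitting $\bx$ from the list at $(f(\bx),\by)$ adds $P(\bx,\by)$ to $P_1$, and including it adds $P(\by)S(\bx,\by)$ to $P_2$. Hence every decoder satisfies
\begin{equation}\label{lag}
P_1+e^{nT}P_2\ \ge\ \Gamma(f,T):=\bE\min\left\{1,\frac{e^{nT}S(\bX,\bY)}{P(\bX|\bY)}\right\}.
\end{equation}
Equality holds for Forney's rule, which lists a member $\bx$ of the bin when $P(\bx|\by)\ge e^{nT}S(\bx,\by)$. Our object of study is
\[
E^*(R,T)=\limsup_{n\to\infty}\Big[-\frac1n\ln\min_f\Gamma(f,T)\Big].
\]
It is the largest $E$ such that $P_1$ and $P_2$ can have exponents at least $E$ and $E+T$. Varying $T$ traces out the whole trade-off. All our bounds also hold with $\liminf$ in place of $\limsup$.

For random binning and $0<s\le\rho\le1$, it is shown in \cite[Section 3]{Mer} that
\begin{equation}\label{mom}
\bE\left\{\left[\frac{S(\bX,\bY)}{P(\bX|\bY)}\right]^s\right\}\le M^{-\rho}e^{-nE_0(\rho,s)},
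\end{equation}
where the expectation includes the binning and
\[
E_0(\rho,s)=-\ln\sum_yP(y)\sum_xP^{1-s}(x|y)\Big(\sum_{x'}P^{s/\rho}(x'|y)\Big)^\rho .
\]
This gives $E^*(R,T)\ge E_1(R,T):=\sup_{0<s\le\rho\le1}[E_0(\rho,s)+\rho R-sT]$.

Let $E_{\rm rb}(R,T)$ denote the exact exponent, as a $\limsup$, of the random binning average of $P_1$ under Forney's rule. Both $E_1$ and $E_1'$ are lower bounds on $E_{\rm rb}$, so we take $E_{\rm rb}$ as the benchmark.

\section{Error Exponent Analysis Based on Partial Binning}

\subsection{An Achievable Exponent}

Fix $0<a<1$. Write $\bx=(\bx_1,\bx_2)$, where $\bx_2$ consists of the last $m=\lfloor an\rfloor$ symbols, and split $\by$ in the same way. The encoder bins $\bx_1$ at random into $M$ bins and ignores $\bx_2$. The aim is to confine the decoder's typical uncertainty to the short segment, so that the long segment needs a list only on exponentially rare occasions.

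Let $S_1$ be the competing mass of the first segment alone. A competitor either has the same first segment as $\bx$ or a different one, so $S(\bx,\by)\le P(\bx_1|\by_1)+S_1(\bx_1,\by_1)$. For $\sigma,s\in(0,1]$ we have $\min\{1,t_1+t_2\}\le t_1^\sigma+t_2^s$, and therefore
\[
\min\left\{1,\frac{e^{nT}S(\bx,\by)}{P(\bx|\by)}\right\}\le
\left[\frac{e^{nT}}{P(\bx_2|\by_2)}\right]^\sigma+
\left[\frac{e^{nT}}{P(\bx_2|\by_2)}\right]^s\left[\frac{S_1(\bx_1,\by_1)}{P(\bx_1|\by_1)}\right]^s .
\]
The two segments are independent. Applying (\ref{mom}) to the first, we see that the ensemble average of $\Gamma$ is at most
\[
e^{n\sigma T+m\Lambda(\sigma)}+e^{nsT+m\Lambda(s)-(n-m)E_0(\rho,s)-n\rho R}.
\]
Some encoder is at least as good as the average, which proves the following.

\begin{theorem}\label{ach}
For all $R>0$ and all $T$,
\[
E^*(R,T)\ge E_{\rm p}(R,T):=\max\Big\{E_1(R,T),\ \sup_{0<a<1}\min\{E_{\rm in}(a),E_{\rm out}(a)\}\Big\},
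\]
where
\begin{align*}
E_{\rm in}(a)&=\sup_{0<\sigma\le1}[-\sigma T-a\Lambda(\sigma)],\\
E_{\rm out}(a)&=\sup_{0<s\le\rho\le1}[(1-a)E_0(\rho,s)-a\Lambda(s)+\rho R-sT].
\end{align*}
\end{theorem}

\subsection{The Limits of Ordinary Random Binning}

To establish a strict improvement we need upper bounds for the ordinary ensemble. We obtain them by type class enumeration, as in \cite{SBM,TZ}.

Let $Q$ and $Q'$ be positive distributions of $(X,Y)$ with the same $Y$-marginal, and put
\[
\xi=R-H_{Q'}(X|Y),\qquad \zeta=\bE_{Q'}\{\imath\}-\bE_Q\{\imath\}-T .
\]
Take $(\bx,\by)$ of a joint type tending to $Q$. Let $N$ count the vectors $\bx'\ne\bx$ in the bin of $\bx$ whose joint type with $\by$ is a given one tending to $Q'$. Then $N$ is binomial with mean $\doteq e^{-n\xi}$, and $e^{nT}S(\bx,\by)/P(\bx|\by)\ge Ne^{-n\zeta-o(n)}$.

If $\xi<0$, then $N$ exceeds half its mean with probability tending to one. Consequently,
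\begin{equation}\label{rb}
E_{\rm rb}(R,T)\le D(Q\|P)\qquad\text{whenever }\xi<0\text{ and }\xi+\zeta<0 .
\end{equation}
If $\xi\ge0$, then $\Pr\{N\ge1\}\doteq e^{-n\xi}$. In both cases the exponent of the ensemble average of $\Gamma$ is at most
\[
D(Q\|P)+\max\{0,\xi,\xi+\zeta\}=\max_{0\le s\le\rho\le1}[D(Q\|P)+\rho\xi+s\zeta].
\]
The bracket is continuous and convex in $(Q,Q')$ and affine in $(\rho,s)$, so the minimum over $(Q,Q')$ commutes with the maximum. Minimizing $s\bE_{Q'}\{\imath\}-\rho H_{Q'}(X|Y)$ over $Q'_{X|Y}$ gives $-\rho\bE_Q\ln\sum_{x'}P^{s/\rho}(x'|Y)$. Minimizing next over $Q$ turns the bracket into $E_0(\rho,s)+\rho R-sT$.

Thus the average of $\Gamma$ has exponent exactly $E_1(R,T)$. By (\ref{lag}), no decoder gives this ensemble a pair of exponents $(E,E+T)$ with $E>E_1(R,T)$. In particular, where $E_1'>E_1$, the bound $E_1'$ applies to $P_1$ alone, and $P_2$ does not have exponent $E_1'+T$. The trade-off of Theorem \ref{ach} is therefore never worse than that of random binning.

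\section{Converse Analysis Using Posterior Sampling}

\subsection{A Lower Bound on the Competing Mass}

Fix any encoder $f$. Let $(X_i,Y_i,U_i)$ be i.i.d.\ according to some distribution $Q$, where the auxiliary observation $U$ has a finite alphabet. The competing mass $S$ is still computed under $P$. Put $Z=f(\bX)$ and $Q(z|\bu)=\sum_{\bx\in f^{-1}(z)}Q(\bx|\bu)$. Given $(\bX,\bY,\bU)$, draw $\bX'$ from the bin $f^{-1}(Z)$ with probabilities $Q(\bx'|\bU)/Q(Z|\bU)$. Then $\bX$ and $\bX'$ are conditionally i.i.d.\ given $(\bU,Z)$. In particular,
\begin{equation}\label{same}
(\bX',\bU)\ \text{has the same distribution as}\ (\bX,\bU).
\end{equation}
Define the single-letter kernel and the log-likelihood ratio
\[
G(x'|x,y)=\sum_uQ(u|x,y)Q(x'|u),\qquad L=\sum_{i=1}^n\ln\frac{G(X_i'|X_i,Y_i)}{P(X_i'|Y_i)} .
\]
For $k>0$, consider the events
\begin{align*}
\calB_1&=\{Q(Z|\bU)<e^{-k}/M\},\\
\calB_2&=\{Q(\bX|\bU)>e^{-2k}/M\},\\
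\calB_3&=\{\bX'\ne\bX,\ \ S(\bX,\bY)\,G(\bX'|\bX,\bY)<e^{-2k}P(\bX'|\bY)/M\}.
\end{align*}
Since $Z$ takes at most $M$ values, $\Pr\{\calB_1\}\le e^{-k}$. Outside $\calB_1\cup\calB_2$, the conditional probability of $\bX'=\bX$ is $Q(\bX|\bU)/Q(Z|\bU)\le e^{-k}$. Hence
\begin{equation}\label{diff}
\Pr\{\calB_1\cup\{\bX'=\bX\}\}\le2e^{-k}+\Pr\{\calB_2\}.
\end{equation}
Neither (\ref{same}) nor (\ref{diff}) requires the symbols to be identically distributed.

We now average over $\bU$. For every $\bx'$ in the bin of $\bx$,
\[
\Pr\{\bX'=\bx',\ \calB_1^c\mid\bx,\by\}\le Me^k\sum_{\bu}Q(\bu|\bx,\by)Q(\bx'|\bu)=Me^kG(\bx'|\bx,\by).
\]
Sum this over the vectors $\bx'$ that lead to $\calB_3$, and bound $G$ by the inequality that defines $\calB_3$. This gives
\[
\Pr\{\calB_3\cap\calB_1^c\mid\bx,\by\}\le\sum_{\bx'\ne\bx:\ f(\bx')=f(\bx)}e^{-k}\,\frac{P(\bx'|\by)}{S(\bx,\by)}\le e^{-k},
\]
where the sum is empty if $S(\bx,\by)=0$. Together with (\ref{diff}), we obtain the basic inequality
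\begin{equation}\label{key}
\Pr\{\ln S(\bX,\bY)<-\ln M-2k-L\}\le3e^{-k}+\Pr\{\calB_2\}.
\end{equation}

\subsection{A Single-Letter Upper Bound}

Suppose that $H_Q(X|U)>R$ and take $k=\sqrt n$. Then $\Pr\{\calB_2\}\to0$. Define
\[
\Delta(Q)=\max_J\sum_{x,x',u,y}J(x,x',u)Q(y|x,u)\ln\frac{G(x'|x,y)}{P(x'|y)},
\]
where $J$ ranges over the distributions with $J_{XU}=J_{X'U}=Q_{XU}$. Every term of positive weight is finite.

Given $(\bX,\bX',\bU)$, the $Y_i$ are independent with distributions $Q(\cdot|X_i,U_i)$. So, in probability, $L/n$ is within $o(1)$ of the above sum evaluated at the empirical distribution of $(\bX,\bX',\bU)$. By (\ref{same}), both pair marginals of this empirical distribution converge to $Q_{XU}$. By compactness, $L\le n\Delta(Q)+o(n)$ with probability tending to one.

It follows from (\ref{key}) that there is a set of pairs $(\bx,\by)$, of $Q$-probability tending to one, on which the joint type tends to $Q_{XY}$ and $\ln S\ge-n[R+\Delta(Q)+o(1)]$. The $P$-probability of this set is $\doteq e^{-nD(Q_{XY}\|P)}$. Restricting the expectation in (\ref{lag}) to this set gives the following converse.

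\begin{theorem}\label{conv}
For every $Q_{XYU}$ with $H_Q(X|U)>R$ and every $T$,
\[
E^*(R,T)\le D(Q_{XY}\|P)+\big[R-T+\Delta(Q)-\bE_Q\{\imath(X|Y)\}\big]_+ .
\]
\end{theorem}

The choice $U=Y$ gives $\Delta(Q)=\bE_Q\{\imath\}-H_Q(X|Y)$. For $T\le0$ we therefore get
\begin{equation}\label{sp}
E^*(R,T)\le\inf\{D(Q\|P):\ H_Q(X|Y)>R-T\},
\end{equation}
a counterpart of the sphere-packing bound for list decoding \cite{SGB}. In the erasure mode, the relevant observations $Y$ are good enough for ordinary decoding, and $U$ has to be noisier than $Y$. We turn to this next.

\subsection{Finite Block Length}

Take $Q_{XY}=P$. Let $U$ equal $Y$, except that it is replaced by an erasure symbol $*$, independently, with probability
\begin{equation}\label{lam}
\lambda=\frac{[\ln M-nH]_++2k+\sqrt{nk/2}\,\ln A}{nI}.
\end{equation}
We assume that $\lambda\le1$. The variables $-\ln Q(X_i|U_i)$ are i.i.d., lie in $[0,\ln A]$, and have mean $H+\lambda I$. By Hoeffding's inequality, $\Pr\{\calB_2\}\le e^{-k}$.

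Here $G(x'|x,y)=(1-\lambda)P(x'|y)+\lambda P_X(x')$. Since $\ln t\le t-1$, and $Y_i=U_i$ whenever $U_i\ne*$,
\[
L\le\lambda\sum_{i=1}^n\phi(X_i',U_i),\qquad
\phi(x,u)=\begin{cases}P_X(x)/P(x|u)-1,&u\ne*,\\ A-1,&u=*.\end{cases}
\]
By (\ref{same}), these summands are i.i.d., whatever the encoder. They lie in $[-1,A-1]$. Their mean is $\lambda(A-1)$, because $\bE\{P_X(X)/P(X|Y)\}=1$. A second use of Hoeffding's inequality shows that, with probability at least $1-e^{-k}$,
\[
2k+L\le2k+A\big(n\lambda^2+\lambda\sqrt{nk/2}\big)\le2k+A(2n\lambda^2+k/8)\le2A(n\lambda^2+k).
\]
Inserting this into (\ref{key}), and then into (\ref{lag}), proves the following.

\begin{theorem}\label{fin}
For every encoder with $M$ bins and every $k>0$ for which (\ref{lam}) is at most $1$,
\[
\Pr\{\ln S(\bX,\bY)<-\ln M-2A(n\lambda^2+k)\}\le5e^{-k}.
\]
Hence, for every decoder and every $T$,
\[
P_1+e^{nT}P_2\ge\Pr\{\imath(\bX|\bY)\ge\ln M-nT+2A(n\lambda^2+k)\}-5e^{-k}.
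\]
\end{theorem}

Random binning gives an average competing mass of about $1/M$. The theorem says that no encoder can improve the exponent of the typical competing mass by more than a term that is \emph{quadratic} in $R-H$. Its second inequality extends the information-spectrum converses of \cite{VH,MK} to erasure/list decoding.

As an application, fix $\epsilon_1\in(0,1)$. Let $M^*(n,g)$ be the least number of bins for which some erasure decoder has $P_1\le\epsilon_1$ and $P_2\le e^{-g}$. Then, uniformly in $0\le g\le nI/2$,
\begin{equation}\label{crc}
\ln M^*(n,g)=nH+\sqrt{nV}\,\Phi^{-1}(1-\epsilon_1)+g+O(g^2/n+\ln n).
\end{equation}

For the direct part, the Berry--Esseen theorem provides $t=nH+\sqrt{nV}\Phi^{-1}(1-\epsilon_1)+O(1)$ with $\Pr\{\imath(\bX|\bY)>t\}\le\epsilon_1-1/n$. Use $\lceil ne^{t+g}\rceil$ random bins, and decode only if exactly one member of the bin has $\imath\le t$. There are at most $e^t$ such vectors for each $\by$. So, for some encoder, a wrong one lies in the bin with probability at most $e^{-g}/n$.

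For the converse, apply Theorem \ref{fin} with $M=M^*$, $k=\ln n$ and $nT=g-\ln n$. By the direct part, $\lambda\le1/2+o(1)$ and $n\lambda^2=O(g^2/n+\ln n)$. The probability on the right side of the theorem is at most $\epsilon_1+6/n$, and the Berry--Esseen theorem gives (\ref{crc}).

Thus, when $\ln n\ll g\ll n$, reducing the undetected error probability to $e^{-g}$ costs $g(1+o(1))$ nats. Appending a hash to a good code is asymptotically optimal.

\subsection{Extension to Channel Coding}

Let $W$ be a discrete memoryless channel with positive transition probabilities, capacity $C>0$, and capacity-achieving output distribution $Q^*$. Take any codebook $\bx_1,\ldots,\bx_N$ with equiprobable messages, and define $P_1$ and $P_2$ in terms of messages. Put $\pi(x|y)=W(y|x)/Q^*(y)$ and $\pi(x|*)=1$. In this subsection, $A=\max\{2,\max\pi/\min\pi\}$.

We repeat Subsections 4.1 and 4.3 with the codebook in the role of the bin, $\pi$ in the role of both $P(x|y)$ and $Q(x|u)$, and $N$ in the role of $1/M$. Then $Q(Z|\bU)$ becomes $\Pi(\bU)=\sum_m\pi(\bx_m|\bU)$, the kernel becomes $G=(1-\lambda)\pi+\lambda$, and $\phi=1/\pi-1$ off the erasures. Only three steps need a new justification.
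\begin{enumerate}
\item The distribution of $\bU$ has density $\Pi(\bu)/N$ with respect to that of an erased i.i.d.\ $Q^*$-string. Hence $\Pr\{\Pi(\bU)<Ne^{-k}\}\le e^{-k}$.
\item Given the message, the variables $\ln\pi(X_i|U_i)$ are independent and lie in an interval of length $\ln A$. Their means are at most $(1-\lambda)C$, since $D(W(\cdot|x)\|Q^*)\le C$ for all $x$.
\item Given the resampled message, the variables $\phi(X_i',U_i)$ are independent. Their mean is $\lambda(A-1)$, since $\sum_yW(y|x)/\pi(x|y)=1$.
\end{enumerate}
Whenever $\lambda=([nC-\ln N]_++2k+\sqrt{nk/2}\ln A)/(nC)$ is at most $1$, we obtain
\begin{equation}\label{chan}
P_1+e^{nT}P_2\ge\Pr\{\ln\pi(\bX|\bY)\le\ln N+nT-2A(n\lambda^2+k)\}-5e^{-k}.
\end{equation}

Let the code have rate $R_c\in(0,C)$ and take $k=\sqrt n$. By Chebyshev's inequality, the right side of (\ref{chan}) tends to one for every $T$ larger than
\begin{equation}\label{df}
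C-R_c+2A(1-R_c/C)^2 .
\end{equation}
So, if $P_1$ stays bounded away from one, the exponent of $P_2$ is at most (\ref{df}). Forney's decision feedback exponent \cite{For} is at least $C-R_c$. Its slope at capacity therefore cannot be improved by any block code.

For an additive channel, $\ln\pi(\bX|\bY)$ is a sum of i.i.d.\ terms of mean $C$ and variance $V_W>0$, for every codebook. Let $\ln N=nC-c_1n^{1-t}$, and suppose that $P_2\le\exp\{-(c_2-o(1))n^{1-t}\}$ with $c_2>0$. In (\ref{chan}), take $nT=c\,n^{1-t}$ with $c<c_2$, and $k=n^{1-2t}\ln n$. The term $2A(n\lambda^2+k)$ is then $o(n^{1-t})$. Apply the central limit theorem or the moderate deviations theorem, and let $c\uparrow c_2$. This gives
\begin{align*}
\liminf P_1&\ge\Phi\big((c_2-c_1)/\sqrt{V_W}\big)&&(t=1/2),\\
\limsup\,[-n^{2t-1}\ln P_1]&\le(c_1-c_2)^2/(2V_W)&&(0<t<1/2,\ c_2<c_1).
\end{align*}
Hayashi and Tan \cite{HT} showed that these values are achievable and proved the two bounds for the random ensemble. Here they hold for every code.

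\section{Comparison of the Exponents}

\subsection{Rates Near the Slepian--Wolf Limit}

Recall that $d=R-T-H$ and $\nu=|R-H|+|T|$. The expansions are conveniently written in terms of the nondecreasing function
\[
F(z)=\frac{d^2}{2V}-\frac{\mu d^3}{6V^3}+\frac{d}{2VV_0}\Big[z-\frac{V_1}{V}d\Big]_+^2 .
\]
Expanding the bounds of Sections 3 and 4 gives our main result (see Appendix A for the proof).

\begin{theorem}\label{main}
Let $d>0$ and $\nu\to0$. The following hold with implied constants that depend only on $P$.
\begin{enumerate}
\item[(a)] For either sign of $T$, $E^*(R,T)=d^2/(2V)+O(\nu^3)$.
\item[(b)] For $T\le0$, both $E^*(R,T)$ and $E_{\rm p}(R,T)$ equal
\[
F(d)+O(\nu^{7/2})=\frac{d^2}{2V}+\frac{3V_0-\mu}{6V^3}\,d^3+O(\nu^{7/2}).
\]
\item[(c)] For either sign of $T$, both $E_{\rm rb}(R,T)$ and $E_1(R,T)$ equal $F(d+T)+O(\nu^4)$.
\end{enumerate}
\end{theorem}

With $w=dV_0/V$, the gain of partial binning in the list mode is therefore
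\[
E_{\rm p}(R,T)-E_{\rm rb}(R,T)=\frac{d}{2VV_0}\big(w^2-[w+T]_+^2\big)+O(\nu^{7/2}).
\]
Along any ray from $(R,T)=(H,0)$ with $T<0$ and $d>0$, the leading term is a positive multiple of $\nu^3$. On an initial segment of every such ray, and for every source satisfying our assumptions,
\[
E_{\rm p}>E_{\rm rb}\ge\max\{E_1,E_1'\}.
\]
By part (b), no other encoder can increase the leading term of this gain.

\subsection{Very Weakly Correlated Binary Sources}

Let $X$ be uniform on $\{0,1\}$, and let $Y$ differ from $X$ with probability $p=1/2-\epsilon$, where $\epsilon\downarrow0$. This is the example of \cite[Subsection 5.3]{Mer}. Put $\beta=\ln[(1-p)/p]=4\epsilon+O(\epsilon^3)$. For fixed $s$ and $\rho$, a Taylor expansion gives \cite[Appendix B]{Mer}
\begin{equation}\label{weak}
E_0(\rho,s)=-\rho\ln2+2\epsilon^2[2s-s^2(1+1/\rho)]+o(\epsilon^2).
\end{equation}
Also, $\Lambda(s)=s\ln2+O(\epsilon^2)$.

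In the list mode, the gain is now of the same order as the exponent itself. Take $R=h(p)=\ln2-2\epsilon^2+o(\epsilon^2)$ and $T=-2\epsilon^2$. In (\ref{rb}), let $Q'$ and $Q$ be symmetric, with crossover probabilities decreasing to $p$ and to $p+|T|/\beta$, respectively. This gives
\[
E_{\rm rb}(R,T)\le D\big(p+|T|/\beta\,\big\|\,p\big)=(1/2+o(1))\,\epsilon^2 .
\]
Since $Q_X=Q_X'$, the same bound holds if the encoder also sends the type of $\bx$. In Theorem \ref{ach}, take $\rho=\sigma=1$, $s=2-\sqrt2$ and $a=2\epsilon^2a_0/\ln2$, where $a_0=4\sqrt2-5$. Up to $o(\epsilon^2)$,
\[
E_{\rm in}\ge2\epsilon^2(1-a_0),\qquad E_{\rm out}\ge2\epsilon^2(1-s)(2s-1+a_0).
\]
The two right sides are equal, and so
\[
E_{\rm p}(R,T)\ge(12-8\sqrt2-o(1))\,\epsilon^2\approx0.686\,\epsilon^2 .
\]

In the erasure mode there is no gain of this order. Let $0\le T<\beta/2$ and $\omega=1-2T/\beta$. We show in Appendix B that, for every $p<1/2$,
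\begin{equation}\label{two}
E^*(R,T)\le\alpha D(\omega\delta\|p)+\frac{1-\alpha}2D(\omega/2\|p)
\end{equation}
whenever $\alpha\in(0,1]$, $\delta\in(0,1/2]$ and $\alpha h(\delta)+(1-\alpha)\ln2>R$.

Set $R=\ln2-2\theta^2\epsilon^2$ and $T=\tau\epsilon^2$, with $\theta>0$ and $0\le\tau<4$, and let $c=1-\tau/4$. For $\delta=1/2-v\epsilon$, the condition on $R$ holds for small $\epsilon$ if $\alpha v^2<\theta^2$. Moreover, $\omega\delta-p=(c-v)\epsilon+O(\epsilon^2)$ and $\omega/2-p=c\epsilon+O(\epsilon^2)$. By continuity,
\[
\limsup_{\epsilon\to0}\frac{E^*(R,T)}{2\epsilon^2}\le\alpha(c-v)^2+(1-\alpha)\frac{c^2}2\qquad\text{whenever }\alpha v^2\le\theta^2 .
\]
For $\theta\ge c/2$, choose $\alpha=1$ and $v=\min\{\theta,c\}$. For $\theta<c/2$, choose $v=c/2$ and $\alpha=4\theta^2/c^2$.

In the other direction, (\ref{weak}) with $s=c\rho/(1+\rho)$ gives
\[
\liminf_{\epsilon\to0}\frac{E_1(R,T)}{2\epsilon^2}\ge\sup_{0<\rho\le1}\Big[\frac{c^2\rho}{1+\rho}-\rho\theta^2\Big].
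\]
The two bounds have the same value, stated below. The case $\tau\ge4$ follows because $E^*$ is nonnegative and nonincreasing in $T$.

\begin{theorem}
For $\theta>0$, $\tau\ge0$ and $c=[1-\tau/4]_+$,
\[
\lim_{\epsilon\to0}\frac{E^*(\ln2-2\theta^2\epsilon^2,\ \tau\epsilon^2)}{2\epsilon^2}=
\begin{cases}c^2/2-\theta^2,&\theta\le c/2,\\ [c-\theta]_+^2,&\theta>c/2.\end{cases}
\]
\end{theorem}

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\bf Proof of Theorem \ref{main}.}
Note that $0<d\le\nu$. Let $\Lambda^*(r)=\sup_s[sr-\Lambda(s)]$ and $Q_s(x,y)=P(x,y)e^{s\imath(x|y)-\Lambda(s)}$. Then $\bE_{Q_s}\{\imath\}=\Lambda'(s)$ and $D(Q_s\|P)=\Lambda^*(\Lambda'(s))$. We have $\Lambda(s)=sH+s^2V/2+s^3\mu/6+O(s^4)$, so the supremum in $\Lambda^*(H+d)$ is attained at $s_d=d/V+O(d^2)$. For $t=O(\nu^2)$,
\begin{equation}\label{leg}
\Lambda^*(H+d+t)=\frac{d^2}{2V}-\frac{\mu d^3}{6V^3}+\frac{d}{V}\,t+O(\nu^4).
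\end{equation}
Next, let $\Lambda_y(b)=\ln\sum_xP^{1-b}(x|y)=bH_y+b^2V_y/2+O(b^3)$. The distribution proportional to $P^{1-b}(\cdot|y)$ has entropy $H_y+bV_y+O(b^2)$, and its divergence from $P(\cdot|y)$ is $b^2V_y/2+O(b^3)$. Finally, $\bE_{Q_s}\{H_Y\}=H+sV_1+O(s^2)$ and $\bE_{Q_s}\{V_Y\}=V_0+O(s)$.

\medskip\noindent\emph{Step 1: lower bounds on $E_{\rm out}$ and $E_1$.}
Let $0\le a\le\nu/H$, and choose
\[
s=s_d,\qquad b=\frac{[R-H+aH-dV_1/V]_+}{V_0},\qquad \rho=\frac s{1-b}.
\]
For small $\nu$ we have $0<s\le\rho\le1$, and both $s$ and $\rho$ equal $d/V+O(\nu^2)$. Since $\rho\Lambda_y(b)=O(\nu^2)$,
\begin{align*}
E_0(\rho,s)&=-\Lambda(s)-\ln\bE_{Q_s}\{e^{\rho\Lambda_Y(b)}\}\\
&=-\Lambda(s)-\rho\big[b(H+sV_1)+b^2V_0/2\big]+O(\nu^4).
\end{align*}
Using $\rho R=sR+\rho bR$, we obtain
\begin{align}
E_{\rm out}(a)&\ge\Lambda^*(H+d)+\rho\big[b(R-H+aH-sV_1)-b^2V_0/2\big]-O(\nu^4)\nonumber\\
&\ge F(d+T+aH)-O(\nu^4).\label{out}
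\end{align}
At $a=0$ this reads $E_1\ge F(d+T)-O(\nu^4)$, which gives the lower bounds in (a) and (c).

\medskip\noindent\emph{Step 2: the lower bound in (b).}
Let $T\le0$ and $\kappa=[1/V+(\ln A)^2/(8H)]\,\nu^{3/2}$. If $|T|\le\kappa$, then $E_1\ge F(d-\kappa)-O(\nu^4)$ by Step 1.

Otherwise, take $a=(|T|-\kappa)/H$. By (\ref{out}), $E_{\rm out}(a)\ge F(d-\kappa)-O(\nu^4)$. Hoeffding's lemma gives $\Lambda(\sigma)\le\sigma H+\sigma^2(\ln A)^2/8$. With $\sigma=\sqrt\nu$ and $\nu$ small,
\[
E_{\rm in}(a)\ge\sigma\kappa-a\sigma^2(\ln A)^2/8\ge\nu^2/V\ge F(d).
\]
In both cases, $E_{\rm p}\ge F(d-\kappa)-O(\nu^4)\ge F(d)-O(\nu^{7/2})$.

\medskip\noindent\emph{Step 3: the upper bound in (b).}
The function $H_{Q_s}(X|Y)=\Lambda'(s)-s^2V_0/2+O(s^3)$ has derivative $V>0$ at $s=0$. It therefore equals $H+d=R-T$ at some $s=d/V+O(d^2)$, and every slightly larger $s$ is feasible in (\ref{sp}). By (\ref{leg}),
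\[
E^*(R,T)\le\Lambda^*\Big(H+d+\frac{V_0d^2}{2V^2}+O(d^3)\Big)=F(d)+O(\nu^4).
\]

\medskip\noindent\emph{Step 4: the upper bound in (a).}
Apply Theorem \ref{fin} with $k=n\nu^2/V$. For large $n$ we have $\lambda=O(\nu)$. Hence there is a constant $K$ such that every encoder satisfies
\[
\Gamma(f,T)\ge\Pr\{\imath(\bX|\bY)\ge n(H+d+K\nu^2)\}-5e^{-n\nu^2/V}.
\]
By Cram\'er's theorem, the first term has exponent $\Lambda^*(H+d+K\nu^2)=d^2/(2V)+O(\nu^3)$. For small $\nu$ this is less than $\nu^2/V$, so the second term is negligible.

\medskip\noindent\emph{Step 5: the upper bound in (c).}
Let $b_0=[d+T-dV_1/V]_+/V_0$. In (\ref{rb}), take $Q=Q_s$ and $Q'(x|y)\propto P^{1-b}(x|y)$, where
\[
b=b_0+K_1\nu^2,\qquad \Lambda'(s)=H+d+b_0^2V_0/2+K_2\nu^3 .
\]
As long as $K_1\nu\le1$ and $K_2\nu\le1$, we have $s=d/V+O(\nu^2)$ and
\begin{align*}
\xi&=R-H-sV_1-bV_0+O(\nu^2)\le-K_1V_0\nu^2+O(\nu^2),\\
\xi+\zeta&=R-T-\Lambda'(s)+b^2V_0/2+O(\nu^3)=-K_2\nu^3+O((1+K_1)\nu^3),
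\end{align*}
with implied constants independent of $K_1$ and $K_2$. Choose $K_1$, and then $K_2$, so large that both quantities are negative. Then (\ref{rb}) and (\ref{leg}) give $E_{\rm rb}\le\Lambda^*(\Lambda'(s))=F(d+T)+O(\nu^4)$. \hfill$\Box$

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\noindent{\bf Proof of (\ref{two}).}
We split the block into two segments, as in the straight-line bound of Shannon, Gallager and Berlekamp \cite{SGB}. Their lengths are $n_1=\lfloor\alpha n\rfloor$ and $n_2=n-n_1$. Fix an encoder and $\eta>0$.

Let $\bX$ be uniform. Obtain $\bU$ from the first segment $\bX_1$ by flipping each bit independently with probability $\delta$. Obtain $\bY_1$ from $\bX_1$ by retaining each of these flips independently with probability $\omega$. Draw $\bX'$ from the posterior given $(\bU,Z)$, as in Subsection 4.1. In probability, $-n^{-1}\ln Q(\bX|\bU)$ tends to $\alpha h(\delta)+(1-\alpha)\ln2>R$. So (\ref{diff}), with $k=\sqrt n$, gives $\Pr\{\bX'=\bX\}\to0$.

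\medskip\noindent\emph{Distances.}
Let $D_j$ be the Hamming distance between $\bX$ and $\bX'$ on segment $j$. Call two words \emph{close} if their distance on segment $j$ is at most $(1/2+\eta)n_j$ for both $j$. We combine the Plotkin bound with Ramsey's theorem, as is done for low-rate bounds (see \cite{BD}).

Among $m$ binary words of length $n_j$, the average pairwise distance is at most $n_jm/[2(m-1)]$. This is at most $(1/2+\eta)n_j$ if $m\ge1+1/(2\eta)$. If a family of words has no close pair, color each pair by a segment on which it is too far apart. This coloring has no monochromatic $m$-clique. Hence there is $\ell=\ell(\eta)$ such that any $\ell$ words contain a close pair.

Apply this to $\ell$ independent draws from the posterior. Each pair of draws is distributed as $(\bX,\bX')$. So $\bX$ and $\bX'$ are close with probability at least $1/\ell^2$.

\medskip\noindent\emph{The first segment.}
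The following statements hold with probability tending to one. By (\ref{same}), both $\bX_1$ and $\bX_1'$ are at distance $\delta n_1+o(n)$ from $\bU$. Thus $\bU$ differs from $\bX_1$ at $D_1/2+o(n)$ of the $D_1$ positions where the two words disagree. Then $\bY_1$ differs from $\bX_1$ at $\omega D_1/2+o(n)$ of these positions. Writing $d_H$ for the Hamming distance, we get
\begin{equation}\label{gap}
d_H(\bX_1',\bY_1)-d_H(\bX_1,\bY_1)\le(1-\omega)D_1+\eta n .
\end{equation}

Let $\calB$ be the set of pairs $(\bx,\by_1)$ for which the bin of $\bx$ contains a close word $\bx'\ne\bx$ satisfying (\ref{gap}). For large $n$, this set has probability at least $1/(2\ell^2)$ when the crossover probability is $\omega\delta$. Restricting to typical noise weights and changing the measure, we find that
\[
P(\calB)\ge\exp\{-n\alpha D(\omega\delta\|p)-o(n)\}.
\]

\medskip\noindent\emph{The second segment.}
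For each pair in $\calB$, fix one such $\bx'$. Under $P$, the noise on the second segment is independent of $(\bX,\bY_1)$. It flips exactly $\lceil\omega D_2/2\rceil$ of the $D_2$ positions of disagreement with probability at least $\exp\{-D_2D(\omega/2\|p)-O(\ln n)\}$. In that event,
\[
d_H(\bx',\by)-d_H(\bx,\by)\le(1-\omega)(D_1+D_2)+\eta n\le nT/\beta+2\eta n .
\]
Therefore $e^{nT}S(\bx,\by)/P(\bx|\by)\ge e^{nT}P(\bx'|\by)/P(\bx|\by)\ge e^{-2\beta\eta n}$. Altogether, uniformly over encoders,
\[
-\frac1n\ln\Gamma(f,T)\le\alpha D(\omega\delta\|p)+(1/2+\eta)(1-\alpha)D(\omega/2\|p)+2\beta\eta+o(1).
\]
Letting $n\to\infty$ and then $\eta\to0$ gives (\ref{two}). \hfill$\Box$

\end{document}
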